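# Many-Triplet States and the Onset of Magnetization in the Shastry-Sutherland Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quintet bound state of two triplets in the Shastry-Sutherland model is examined in the presence of arbitrarily many other triplets. For small $x=J'/J$ we determine the lowest energy with $S^z=N$ through order $x^3$, with a rigorous error bound proportional to $N$. No larger cluster improves on quintet pairs at this order, so the lower critical field is $h_c/J=1-x^2-\frac58x^3+O(x^4)$. We also solve the dilute gas of pairs. Although the magnet is two-dimensional, for $x^4\ll(h-h_c)/J\ll x^3$ its magnetization obeys the square-root law $m\simeq(2/\pi)[J^2(h-h_c)/J'^3]^{1/2}$, and the triplets locally select one of the two dimer orientations.

---

The orthogonal-dimer magnet SrCu$_2$(BO$_3$)$_2$ is well described by the Shastry-Sutherland model [1,2], in which an isolated triplet hardly moves. Totsuka, Miyahara and Ueda [3] and Momoi and Totsuka [4] found that correlated hopping binds two triplets into a quintet, in spite of their repulsion. The binding energy is $J'^3/4J^2$ to leading order [4]. Two-triplet spectra were later obtained to higher orders [5]. Tensor-network calculations found crystals of quintet pairs [6], and neutron scattering gave evidence for their condensation [7].

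A two-triplet calculation does not tell how the magnet starts to magnetize. Larger clusters might bind more strongly, and the shape of the magnetization curve depends on how pairs interact. A dilute two-dimensional Bose gas of pairs was proposed in Ref. [4].

The closest work is by Verkholyak and Strečka [8]. Expanding about the Ising-Heisenberg limit, they obtained the hard-core constraint and the type of hopping used below. They showed that a single pair moves along a line, and they introduced a simplified two-component gas of such pairs. Their exact analysis is limited to one pair. In this letter we treat any number of triplets in the Heisenberg model itself, with controlled errors.

The dimers occupy the sites $i=(u,r)$ of an $L\times L$ torus, where $L$ is a large multiple of 4. A dimer is horizontal (A) if $u+r$ is even and vertical (B) otherwise. Let $e_i$ be the unit lattice vector along it and $f_i$ the other one. Its spin $\mathbf S_{i\pm}$ couples by $J'$ to both spins of the dimer $i\pm e_i$. Put $\mathbf T_i=\mathbf S_{i+}+\mathbf S_{i-}$ and $\mathbf D_i=\mathbf S_{i+}-\mathbf S_{i-}$. With $J=1$, and with energies measured from the product of singlets,

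$$
H=N_t+xV,\qquad V=\tfrac12\sum_{\langle ij\rangle}\mathbf T_i\cdot\mathbf T_j+\tfrac12\sum_i\mathbf D_i\cdot(\mathbf T_{i+e_i}-\mathbf T_{i-e_i}),\tag{1}
$$

where $N_t$ counts triplets. Define

$$
\Delta=1-x^2-\tfrac12x^3,\qquad \tau=\tfrac18x^3,\qquad h_0=\Delta-\tau .
$$

Throughout, $x>0$ is sufficiently small. The letter $C$ denotes constants independent of $x$, $L$, $N$ and the field.

**Theorem 1.** *Let $E_N$ be the lowest energy with $S^z=N\ge0$. Then*

$$
E_N=N\Delta-\lfloor N/2\rfloor\,\frac{x^3}{4}+O(Nx^4).\tag{2}
$$

*The lower bound holds for every $N$, and the upper bound for $N\le L/2$.*

Now add a field term $-hS^z$, with $h=h_0+\tau\delta>0$. Let $\mathcal E(h)$ be the ground-state energy per dimer as $L\to\infty$. The magnetization $m$, normalized to saturation, is any value between the one-sided derivatives of $-\mathcal E$.

**Theorem 2.** *There are constants $C_0,\delta_0>0$ such that $m=0$ for $\delta\le-C_0x$, while for $C_0x\le\delta\le\delta_0$*

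$$
m=\frac2\pi\sqrt{\frac{h-h_0}{x^3}}\,\Big[1+O\big(\delta^{1/40}+\sqrt{x/\delta}\,\big)\Big].\tag{3}
$$

*In particular, the lower critical field is $h_c=1-x^2-\frac58x^3+O(x^4)$.*

For the last statement let $b$ be a multiple of 4 of order $\delta^{-3/10}$, and let $b^2$ divide $L$. Divide the lattice into $b\times b$ blocks. By (3), a block carries a magnetization of order $\delta^{-1/10}\gg1$ on average. Let $M_A$ and $M_B$ be the $z$ components of the spin on its A and B dimers.

**Theorem 3.** *For $C_0x\le\delta\le\delta_0$, every translation-invariant ground state, pure or mixed, satisfies*

$$
\Big\langle\sum_{\rm blocks}\min(|M_A|,|M_B|)\Big\rangle\le C\delta^{1/10}\langle S^z\rangle .\tag{4}
$$

### *Correlated hopping*

A configuration $\xi$ assigns to each dimer the singlet or one of the triplets $+,0,-$. Let $n_i$ be the occupation of the $+$ state and $t_i^\dagger$ the operator that creates it from the singlet. Put

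$$
K=N_t-S^z,\qquad X_1=\sum_{\langle ij\rangle}n_in_j,\qquad X_2=\sum_in_{i+e_i}n_{i-e_i},\qquad X=K+X_1+X_2 .
$$

We call $\xi$ *admissible* if $X=0$. The effective Hamiltonian will be the following operator, compressed to admissible configurations:

$$
H_*=\sum_i(n_{i+e_i}+n_{i-e_i})\Big[-t^\dagger_{i+f_i}t_{i-f_i}-t^\dagger_{i-f_i}t_{i+f_i}+n_{i+f_i}n_{i-f_i}\Big].\tag{5}
$$

Let $\varepsilon_N$ be its lowest eigenvalue with $N$ triplets, or $+\infty$ if there is no such configuration.

**Proposition 1.** *For every $N\ge0$,*

$$
\min_M\Big[\tau\varepsilon_M+\tfrac18x^2|N-M|\Big]-CNx^4\le E_N-N\Delta\le\tau\varepsilon_N+CNx^4 .\tag{6}
$$

We use local unitary transformations in the manner of Ref. [9]. For Hermitian operators, $O(Y)$ means an operator between $-CY$ and $CY$.

Call $W=\sum_iW_i$ *regular* if each $W_i$ is uniformly bounded, conserves $S^z$ and acts in a ball of bounded radius about $i$, and if $W_i$ and $W_i^\dagger$ vanish when that ball contains only singlets. The operators $V$, $K$, $X_1$ and $X_2$ are regular. So are commutators of regular operators, and their components that change $K$ or $X_1$ by a given amount. A Hermitian regular operator is $O(N_t)$.

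If $Z=-Z^\dagger$ is $x$ times a regular operator, then $[Z,N_t]=O(xN_t)$. Gronwall's inequality gives $e^{sZ}N_te^{-sZ}\le CN_t$ for $|s|\le1$. The integral remainders in the Taylor expansions below are therefore $O(x^4N_t)$.

Write $V=V_0+V_++V_-$, where the index is the change of $K$. Take

$$
Z=x(V_+-V_-)+x^2[V_++V_-,V_0]+x^3Z_3,
$$

where the regular operator $Z_3$ cancels the third-order terms that change $K$. Then

$$
e^Z(H-S^z)e^{-Z}=K+xV_0+x^2H_2+x^3H_3+O(x^4N_t),
$$

$$
H_2=[V_+,V_-],\qquad H_3=\tfrac12\big([[V_+,V_0],V_-]+[V_+,[V_0,V_-]]\big).
$$

Bond by bond, $V_0=\frac12X_1+O(K)$. Let $H_2^{(q)}$ be the part of $H_2$ that changes $X_1$ by $q$. Put $Z'=2x\sum_{q\ne0}H_2^{(q)}/q$, which commutes with $K$, and $U=e^{Z'}e^Z$. Then

$$
U(H-S^z)U^\dagger=K+\tfrac x2X_1+x^2H_2^{(0)}+x^3H_3'+O(xK)+O(x^4N_t).\tag{7}
$$

Here $H_3'$ is regular. Between states with $X_1=0$ it equals $H_3-2\sum_{q>0}H_2^{(-q)}H_2^{(q)}/q$.

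We now evaluate these operators. Say that $j$ *feeds* $i$ if $j=i\pm e_i$, and denote this sign by $s_{ij}$. If $K=X_1=0$ in $\xi$, then $V_-\xi=V_0\xi=0$ and

$$
V_+|\xi\rangle=\tfrac12\sum_{j\in\xi}\ \sum_{i=j\pm f_j}s_{ij}\big(|{+}_j0_i\rangle-|0_j{+}_i\rangle\big),\tag{8}
$$

with the other dimers unchanged. In each term, every nearest-neighbor pair of triplets contains $i$. Since $i$ does not feed $j$, the operator $V_-$ can remove only $i$ itself or a triplet $k=i\pm f_i$. This leaves four contributions.

(i) Removing $i$ contributes $-\frac12$ to $H_2$, whether $i$ has one feeder or two. Removing $k$ leaves $i$ next to $j$ and so raises $X_1$. Hence $H_2^{(0)}=-N_t+\frac12X_2$ on the space $K=X_1=0$.

(ii) In an admissible configuration $i$ has at most one feeder $j$. By (8), the matrix element of $H_2$ that takes $k$ to $i$ is $s_{ki}s_{ij}/4$. Its sign is opposite for the two choices of $k$.

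(iii) Between admissible states $H_3=V_-V_0V_+$. This is diagonal, because $V_0$ moves no triplet. Each fed site $i$ contributes $-\frac14+\frac18(n_{i+f_i}+n_{i-f_i})$. The first terms add up to $-N_t/2$.

(iv) The state produced in (ii) determines $i$. It can return to the admissible space only by moving that triplet to an empty site $i\pm f_i$.

- If one of the sites $i\pm f_i$ was occupied, then $q=1$. We get a diagonal term $-\frac18$, which cancels the $\frac18$ in (iii), and a hopping amplitude $+\frac18$ across $i$.
- If both were occupied, there are two intermediate states with $q=2$. Together they give $-\frac18$, and with (iii) this leaves $+\frac18$.

Finally, multiply the $+$ state by $(-1)^{\lfloor u/2\rfloor}$ on A dimers and by $(-1)^{\lfloor r/2\rfloor}$ on B dimers. This reverses the sign of the hopping. Thus $H_3'=-\frac12N_t+\frac18H_*$ between admissible states. Taking the expectation of (7) in such states proves the upper bound in (6).

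For the lower bound we must control inadmissible states. Let $Y$ be $K+X_1$ or $X$. A triplet is *faulty* if it contributes to $Y$. There are at most $2Y$ faulty triplets. Replacing them by singlets gives a configuration $\xi^\circ$ with $Y=0$.

**Lemma 1.** *Let $W$ be Hermitian and regular, with no matrix elements between configurations with $Y=0$. Then $W=O(\lambda Y+N_t/\lambda)$, uniformly in $\lambda\ge1$. If $[W,Y]=0$, then $W=O(Y)$.*

*Proof.* The diagonal element vanishes at $\xi^\circ$ and changes by at most $C$ for each erased triplet. The diagonal part is therefore $O(Y)$.

An off-diagonal element connects configurations $\xi,\xi'$ that differ in a bounded region, and it depends only on a bounded neighborhood of that region. If neither configuration has a faulty triplet nearby, the element equals that between $\xi^\circ$ and $\xi'^\circ$, which is zero. So one of them, say $\xi$, has a fault nearby. Use

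$$
2|\psi(\xi)\psi(\xi')|\le\lambda|\psi(\xi)|^2+\lambda^{-1}|\psi(\xi')|^2 .
$$

A configuration is connected to at most $CY$ others by changes near its faults, and to at most $CN_t$ others in all. This proves the first claim. If $[W,Y]=0$, both configurations have a fault nearby, and $\lambda=1$ gives the second. ∎

By (i) and the lemma, $H_2^{(0)}=-N_t+\frac12X_2+O(K+X_1)$.

From now on take $Y=X$. Extend $H_*$ to a regular operator $\tilde H$ as follows. Put $\langle\xi'|\tilde H|\xi\rangle=\langle\xi'^\circ|H_*|\xi^\circ\rangle$ if $\xi$ and $\xi'$ have identical faulty triplets, and zero otherwise. Apply the lemma to $H_3'+\frac12N_t-\frac18\tilde H$, with $\lambda$ a small constant times $1/x$. After multiplication by $x^3$, the error is at most $\frac18x^2X+Cx^4N_t$. Since $N_t=S^z+K$, Eq. (7) gives

$$
U(H-\Delta S^z)U^\dagger\ge\tau\tilde H+\tfrac14x^2X-Cx^4S^z\qquad(S^z\ge0).\tag{9}
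$$

Fix the faulty triplets, and let $M$ be the number of the others. In this sector $\tilde H$ is a principal submatrix of $H_*$, so $\tilde H\ge\varepsilon_M$. Also $|S^z-M|\le2X$. This proves Proposition 1. ∎

### *Many-triplet motion*

Each move in (5) is assisted by exactly one triplet $j$. Call $j$ *active* if it assists an allowed move. The following observation limits the binding of all clusters.

**Lemma 2.** *An active triplet has exactly one diagonal neighbor and assists exactly one move.*

*Proof.* Up to reflections, the move takes a triplet from $j+f_j+e_j$ to the empty site $j+f_j-e_j$. The condition $X_2=0$ before the move requires $j-f_j+e_j$ to be empty. The same condition after the move requires $j-f_j-e_j$ to be empty. The only diagonal neighbor is thus the moving triplet, and it determines the move. ∎

The number of moves out of $\xi$ is therefore $N_t-I(\xi)$, where $I$ counts inactive triplets. Let $w(\xi)\ge0$ be the diagonal part of (5). For a normalized $\psi$,

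$$
Q:=\langle H_*+N_t\rangle=\sum_{\{\xi,\xi'\}}|\psi(\xi)-\psi(\xi')|^2+\sum_\xi\big(I(\xi)+w(\xi)\big)|\psi(\xi)|^2 ,\tag{10}
$$

where the first sum runs over unordered moves. If all triplets are active, Lemma 2 matches them two by two. So $I\ge1$ for odd $N$, and $\varepsilon_N\ge-2\lfloor N/2\rfloor$ for every $N$.

A *pair* consists of two active triplets that are diagonal neighbors. We label it by its orientation, A or B, and by the lower left corner $(u,r)$ of its plaquette. The two moves of an A pair *slide* it to $(u\pm1,r)$. We call $r$ its *lane* and $u$ its *position*. For a B pair the roles of $u$ and $r$ are exchanged.

Parallel pairs in lanes four or more apart do not interact in (5). Put one pair, with constant amplitude, in each of $\lfloor N/2\rfloor$ such lanes. If $N$ is odd, put the remaining triplet in one further lane. This is possible for $N\le L/2$, and it gives $\varepsilon_N=-2\lfloor N/2\rfloor$.

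Since $\varepsilon_M\ge-2\lfloor N/2\rfloor-2|N-M|$ and $2\tau\le x^2/8$, Proposition 1 yields Theorem 1. ∎

### *Dilute gas of pairs*

Put $\eta=\delta^{1/20}$ and $\ell=b^2$, so that $b\asymp\eta^{-6}$ and $\ell\asymp\eta^{-12}$. Only these orders of magnitude matter. We let $L\to\infty$ through multiples of $\ell$ and omit terms that vanish in this limit.

**Proposition 2.** *For small $\delta>0$,*

$$
g(\delta):=L^{-2}\min_N\big[\varepsilon_N+(1-\delta)N\big]=-\frac{\sqrt2}{3\pi}\,\delta^{3/2}\,[1+O(\eta)].\tag{11}
$$

*Upper bound.* Fill every fourth A lane with $n=\rho L$ pairs. Keep their positions at least 3 apart, and exclude a few positions at one place in the lane to make it an open chain. On these configurations $w=0$, and the pairs are hard rods. They are equivalent to $n$ free fermions on $L-2n-O(1)$ sites. Hence

$$
g\le\frac14\Big[\frac{\pi^2\rho^3}{3(1-2\rho)^2}-2\delta\rho\Big].
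$$

The choice $\rho=\sqrt{2\delta}/\pi$ gives the upper bound in (11).

The lower bound must allow for unpaired triplets, for all lanes, and for both orientations. The last point affects the coefficient: two noninteracting orientations would double $|g|$. We combine the fermion mapping [10] with a cell method, a separation of low and high momenta, and a Berezin-Li-Yau estimate [11]. There are four steps.

*Step 1: separating the pairs.* Let $F$ be the set of unpaired triplets. An unpaired triplet is inactive or has an inactive diagonal neighbor, so $\langle|F|\rangle\le CQ$.

Call a slide *clean* if it displaces one pair and leaves $F$ and all other pairs unchanged. Let $\mathcal T\le Q$ be the part of the first sum in (10) that comes from clean slides. Let $\mathcal B$ be the expected number of available slides that are not clean.

The activity of a triplet depends only on sites within distance 3, in the maximum norm. A slide $\xi\to\xi'$ is therefore clean unless $\xi$ or $\xi'$ has an inactive triplet within distance 10 of the pair. When that triplet is in $\xi'$, use $|\psi(\xi)|^2\le2|\psi(\xi')|^2+2|\psi(\xi)-\psi(\xi')|^2$. Each inactive triplet is near a bounded number of slides, so

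$$
\mathcal B\le CQ .\tag{12}
$$

For fixed $F$, regard $\psi$ as a symmetric function $\varphi$ of the locations of the pairs. Extend it by zero to all sets of locations that no configuration realizes. The kinetic energy of $\varphi$ for free hopping along the lanes, summed over $F$, is exactly $\mathcal T+\mathcal B$.

*Step 2: conflicts.* Group the lanes of each orientation into *strips* of four. Group the plaquettes into $b\times b$ *cells* aligned with the strips. The function $\varphi$ vanishes in two situations:

- An A pair and a B pair share a plaquette. This violates $X_1=0$.
- Two pairs in one strip have the same position. Their lanes differ by at most 3, so they either coincide or violate $X_2=0$.

Say that two pairs in one cell *conflict* if they differ in orientation or lie in the same strip. Let $\nu_{\rm cell}$ be the largest number of disjoint conflicting couples in the cell, and let $\nu=\sum\nu_{\rm cell}$.

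Drop the hopping across cell boundaries. Then each pair keeps its orientation, lane and cell, so $\nu$ is conserved. As a function of the two positions in a conflicting couple, $\varphi$ lives on a $b\times b$ grid and vanishes at some point of it. The Schwarz inequality along a path to that point gives $\sum|\varphi|^2\le2b^3\sum|\nabla\varphi|^2$. Summing over disjoint couples,

$$
\langle\nu\rangle\le2b^3(\mathcal T+\mathcal B)\le Cb^3Q .\tag{13}
$$

Call a cell *open* to a strip crossing it if, among the cell's pairs outside that strip, the strip's orientation has a strict majority. This definition does not involve the pairs in the strip. Also, a cell is open to strips of at most one orientation.

Call a pair *misplaced* if its cell is not open to its strip. We claim that

$$
\text{a cell contains at most }4\nu_{\rm cell}+1\text{ misplaced pairs.}\tag{14}
$$

Suppose the cell holds $n_A\ge n_B$ pairs of the two orientations. Then $n_B\le\nu_{\rm cell}$, and each strip has at most $2\nu_{\rm cell}+1$ pairs in the cell. If the cell is open to all its A strips, only B pairs are misplaced. Otherwise $n_A\le n_B+2\nu_{\rm cell}+1$. In both cases (14) follows.

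*Step 3: one segment.* Cut each strip into *segments* of $\ell$ positions, aligned with the cells. There are $L^2/2\ell$ segments. For a given segment, fix $F$, all pairs outside it, the number $n$ of pairs inside it, and the sequence of their lanes in order of position. These data determine two quantities:

- the set $\Omega\subset\{1,\dots,\ell\}$ of positions in open cells;
- the number $z$ of triplets within distance 12 of the segment.

In this step assume $z\le\eta^{-8}$.

The remaining variables are positions $u_1<\dots<u_n$. Define the fermion state

$$
\Phi=\sum\varphi(u_1,\dots,u_n)\,c^\dagger_{u_1}\cdots c^\dagger_{u_n}|0\rangle .
$$

For $1\le u<\ell$ write $(c_u-c_{u+1})\Phi=\alpha_u+\beta_u$. Here $\alpha_u$ collects the differences along clean slides. The rest, $\beta_u$, consists of single amplitudes for which the slide between $u$ and $u+1$ is not clean. Put $\|\alpha\|^2=\sum_u\|\alpha_u\|^2$, and likewise for $\beta$. Summed over all segments and fixed data, these are at most $\mathcal T$ and $\mathcal B$.

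A slide that is not clean has another triplet within distance 10. So, for fixed positions of the other $n-1$ pairs, $\beta_u$ is nonzero for at most $Cz$ values of $u$.

For $0\le k<\ell$, let $p_k(u)\propto\cos[\pi k(u-\frac12)/\ell]$ be the normalized modes of the segment, with energies $\omega_k=4\sin^2(\pi k/2\ell)$. Write $c(p)=\sum_up(u)c_u$. With $\mu=2\delta$,

$$
\mu n\|\Phi\|^2=\sum_k\min(\omega_k,\mu)\,\|c(p_k)\Phi\|^2+\sum_k(\mu-\omega_k)_+\|c(p_k)\Phi\|^2 .\tag{15}
$$

For $k\ge1$ the functions $q_k(u)=\sqrt{2/\ell}\,\sin(\pi ku/\ell)$ are orthonormal, and

$$
\sqrt{\omega_k}\,c(p_k)\Phi=\sum_uq_k(u)(\alpha_u+\beta_u).
$$

Apply $\|v+v'\|^2\le(1+\eta)\|v\|^2+2\eta^{-1}\|v'\|^2$. For the $\alpha$ part use Bessel's inequality. For the $\beta$ part, the bound on its support gives $\|\sum_uq_k(u)\beta_u\|^2\le Cz\|\beta\|^2/\ell$, while $\sum_{k\ge1}\min(1,\mu/\omega_k)\le C\ell\sqrt\mu$. Since $\eta^{-1}z\sqrt\mu\le C\eta$, the first sum in (15) is at most

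$$
(1+\eta)\|\alpha\|^2+C\eta\|\beta\|^2 .\tag{16}
$$

For the second sum let $\chi$ be the indicator of $\Omega$. The Pauli principle gives

$$
\|c(p_k)\Phi\|\le\|\chi p_k\|\,\|\Phi\|+\|c((1-\chi)p_k)\Phi\| .
$$

For $k\ge1$ we have $p_k(u)^2=\ell^{-1}\{1+\cos[2\pi k(u-\frac12)/\ell]\}$. The constant terms, together with $k=0$, contribute at most $\gamma|\Omega|+\mu$ to $\sum_k(\mu-\omega_k)_+\|\chi p_k\|^2$, where

$$
\gamma=\frac1\pi\int_0^\pi\Big(\mu-4\sin^2\frac\theta2\Big)_+d\theta=\frac{2}{3\pi}\mu^{3/2}[1+O(\mu)] .
$$

Only $O(\ell\sqrt\mu)$ cosines occur, and they are mutually orthogonal. By the Schwarz inequality they contribute at most $C\mu(\ell\sqrt\mu)^{1/2}\le C\eta\delta^{3/2}\ell$. The second sum in (15) is thus at most

$$
\big[(1+\eta)\gamma|\Omega|+C\eta\delta^{3/2}\ell\big]\|\Phi\|^2+2\mu\eta^{-1}\sum_{u\notin\Omega}\|c_u\Phi\|^2 .\tag{17}
$$

The last sum counts misplaced pairs.

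*Step 4: summation.* In any configuration, at most $C\eta^8N_t$ segments have $z>\eta^{-8}$. A segment crosses $b$ cells, and any two of its pairs in the same cell conflict. These segments therefore contain at most $Cb\eta^8N_t+2\nu$ pairs in total.

For the other segments use (15)–(17). A cell is open to at most $b/4$ strips, so in every configuration

$$
\sum_{\rm segments}|\Omega|\le L^2/4 .
$$

This is the step that prevents the two orientations from using the same area twice.

The number $N_t$ is twice the number of pairs plus $|F|$. With (14) we obtain

$$
\begin{aligned}
\delta\langle N_t\rangle\le{}&(1+\eta)\mathcal T+C\eta\mathcal B+\tfrac14(1+C\eta)\gamma L^2\\
&+C\delta\eta^{-1}\big(\langle\nu\rangle+L^2/b^2\big)+C\delta b\eta^8\langle N_t\rangle+\delta\langle|F|\rangle .
\end{aligned}
$$

Our scales satisfy $\delta\eta^{-1}b^3\asymp\eta$, $\ \delta\eta^{-1}b^{-2}\asymp\eta\delta^{3/2}$ and $b\eta^8\asymp\eta^2$. By (12) and (13),

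$$
Q-\delta(1-C\eta)\langle N_t\rangle\ge-\tfrac14\gamma L^2=-\frac{\sqrt2}{3\pi}\delta^{3/2}[1+O(\delta)]L^2 .
$$

Changing $\delta$ by a factor $1+O(\eta)$ completes the proof of Proposition 2. ∎

### *Magnetization and orientation*

*Proof of Theorem 2.* By Theorem 1, $E_N-hN\ge\tau(-\delta-Cx)N$. This gives $m=0$ for $\delta\le-C_0x$.

For $\delta\ge C_0x$, add $\tau(1-\delta)N$ to (6) and minimize over $N$. The term $\frac18x^2|N-M|$ pays for replacing $N$ by $M$ in the lower bound. Thus

$$
\tau g(\delta+Cx)\le\mathcal E(h)\le\tau g(\delta-Cx).
$$

By (11),

$$
-\mathcal E/\tau=\frac{\sqrt2}{3\pi}\delta^{3/2}[1+O(\zeta)],\qquad\zeta=\eta+x/\delta .
$$

The left side is convex in $\delta$. Difference quotients with step $\delta\sqrt\zeta$ give $m=(\sqrt{2\delta}/2\pi)[1+O(\sqrt\zeta)]$. Inserting $\delta=8(h-h_0)/x^3$ yields (3). ∎

*Proof of Theorem 3.* Transform the ground state by $U$, which preserves $S^z$ and translation invariance. Write $\bar N=\langle S^z\rangle$. The ground-state energy is not positive, so (9) and $|S^z-M|\le2X$ give

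$$
\tau\langle\tilde H+M\rangle+\tfrac18x^2\langle X\rangle\le\tau(\delta+Cx)\bar N .
$$

Both terms on the left are nonnegative. Hence $\langle X\rangle\le Cx\delta\bar N$ and $\langle N_t\rangle\le2\bar N$.

In each sector of fixed faulty triplets, $\langle\tilde H+M\rangle$ is the form $Q$ of a vector on the configurations $\xi^\circ$. Steps 1 and 2 then give $\langle|F|\rangle\le C\delta\bar N$ and $\langle\nu\rangle\le Cb^3\delta\bar N\le C\delta^{1/10}\bar N$.

Let $\Gamma$ be the sum in (4), and align the cells with the blocks. A cell has at most $\nu_{\rm cell}$ pairs of the minority orientation. So $\Gamma$ is at most $2\nu+|F|+2X$ plus the number of triplets on block edges. By translation invariance, the latter has mean at most $C\bar N/b$. This proves (4) in the transformed state.

Finally, $\Gamma$ is diagonal and changes by at most $C$ under a local change of configuration. Its commutators with $Z$ and $Z'$ have entries bounded by $Cx$, with at most $CN_t$ nonzero entries in each row. They are therefore $O(xN_t)$. Undoing $U$ changes $\langle\Gamma\rangle$ by at most $Cx\bar N\le C\delta\bar N$. ∎

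### *Range of validity*

We have not estimated how small $x$ must be, and we make no claim for the value $x\approx0.63$ of SrCu$_2$(BO$_3$)$_2$. Theorem 3 concerns blocks that hold many triplets and does not establish long-range order.

The theorems also do not resolve fields within $O(x^4)$ of $h_c$. Fourth-order processes let a pair change lane, and the two-dimensional condensate of Ref. [4] may appear in that narrow interval. Further binding among pairs is not excluded, but it is at most of order $x^4$ per triplet. By (3) and the monotonicity of $m$, any jump at $h_c$ is at most of order $\sqrt x$.

In conclusion, the constraints imposed by the repulsion allow each triplet to assist only one move. The quintet pair is therefore the optimal unit for every number of triplets through third order, and it fixes the critical field to that order. Above this field the pairs have the equation of state of one-dimensional free fermions in every fourth lane of a single orientation, which gives the square-root law (3).

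### References

[1] B. S. Shastry and B. Sutherland, Physica B+C **108**, 1069 (1981).

[2] S. Miyahara and K. Ueda, Phys. Rev. Lett. **82**, 3701 (1999).

[3] K. Totsuka, S. Miyahara and K. Ueda, Phys. Rev. Lett. **86**, 520 (2001).

[4] T. Momoi and K. Totsuka, Phys. Rev. B **62**, 15067 (2000).

[5] Y. Fukumoto, J. Phys. Soc. Jpn. **69**, 2755 (2000); C. Knetter, A. Bühler, E. Müller-Hartmann and G. S. Uhrig, Phys. Rev. Lett. **85**, 3958 (2000); C. Knetter and G. S. Uhrig, Phys. Rev. Lett. **92**, 027204 (2004).

[6] P. Corboz and F. Mila, Phys. Rev. Lett. **112**, 147203 (2014); see also I. Vinograd *et al.*, arXiv:2607.10877.

[7] E. Fogh *et al.*, Nat. Commun. **15**, 442 (2024).

[8] T. Verkholyak and J. Strečka, SciPost Phys. **12**, 056 (2022), arXiv:2104.05797.

[9] A. H. MacDonald, S. M. Girvin and D. Yoshioka, Phys. Rev. B **37**, 9753 (1988); N. Datta, R. Fernández, J. Fröhlich and L. Rey-Bellet, Helv. Phys. Acta **69**, 752 (1996).

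[10] M. Girardeau, J. Math. Phys. **1**, 516 (1960).

[11] E. H. Lieb and J. Yngvason, Phys. Rev. Lett. **80**, 2504 (1998); E. H. Lieb, R. Seiringer and J. P. Solovej, Phys. Rev. A **71**, 053605 (2005); F. A. Berezin, Math. USSR Izv. **6**, 1117 (1972); P. Li and S.-T. Yau, Commun. Math. Phys. **88**, 309 (1983).
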